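\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{{}^{\infty}_{\hspace{1mm}\lambda}\mathcal{H}_{\mu}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tE}{\mathtt{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title{Representation type of $\HH$:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
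We give a short proof of the classification, due to Drozd and Mazorchuk, of the
categories $\HH$ of Harish-Chandra bimodules by representation type. The published
statement needs a correction: three of the cases listed there as finite are tame.
\end{abstract}

\section{The result}\label{s1}

Fix a simple complex Lie algebra
$\mathfrak{g}=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ with Weyl group
$\bW$, and let $\rho$ be the half-sum of its positive roots. Take integral weights
$\lambda$ and $\mu$ such that $\lambda+\rho$ and $\mu+\rho$ lie in the closed dominant
chamber. The center of $U(\mathfrak{g})$ acts on the Verma module $\Delta(\nu)$ by a
character $\chi_\nu$. The objects of $\HH$ are the finitely generated
$U(\mathfrak{g})$-bimodules which are locally finite under the adjoint action of
$\mathfrak{g}$, are killed on the right by $\ker\chi_\mu$, and are killed on the left by
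a power of $\ker\chi_\lambda$.

Write $\bG$ and $\bH$ for the stabilizers of $\lambda$ and $\mu$ under the action
$w\cdot\nu=w(\nu+\rho)-\rho$. Both are generated by simple reflections, so the triple
$(\bW,\bG,\bH)$ has a Coxeter type. We do not distinguish the Coxeter types $B_n$ and
$C_n$, we denote the trivial group by $e$, and we put $A_0=e$, $B_1=A_1$,
$D_2=A_1\times A_1$, $D_3=A_3$. We prove the following statement.

\begin{theorem}\label{tmain}
\begin{enumerate}[(1)]
\item The category $\HH$ has finite type exactly when $(\bW,\bG,\bH)$ is of type
\begin{enumerate}[(a)]
\item\label{f.a} arbitrary, with $\bG=\bW$;
\item\label{f.b} $(A_n,A_{n-1},A_n)$, $(B_n,B_{n-1},B_n)$ or $(G_2,A_1,G_2)$;
\item\label{f.c} $(A_n,A_{n-1},A_{n-1})$ with $n\geq 1$, or $(A_2,A_1,e)$.
\end{enumerate}
\item It is tame exactly when $(\bW,\bG,\bH)$ is of type
\begin{enumerate}[(a)]
\item\label{t.a} $(A_2,e,A_2)$, $(B_2,e,B_2)$, $(G_2,e,G_2)$, $(B_3,A_2,B_3)$, or
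$(D_n,D_{n-1},D_n)$ with $n\geq 3$;
\item\label{t.b} $(A_n,A_{n-1},A_1\times A_{n-2})$ or $(A_n,A_{n-1},A_{n-2})$ with
$n\geq 3$;
\item\label{t.c} $(B_n,B_{n-1},B_{n-1})$ with $n\geq 2$;
\item\label{t.d} $(A_3,A_2,e)$ or $(B_2,A_1,e)$.
\end{enumerate}
\item For every other triple it is wild.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{DM} with one change, which cannot be avoided. The items (1e)
for $n\geq 3$, (1f) and (1g) of that theorem assert finite type for
$(A_n,A_{n-1},A_{n-2})$ when $\bH$ omits both end vertices, and for
$(B_n,B_{n-1},B_{n-1})$ when $\bG=\bH$. \emph{These assertions are false.} They come
from \cite[Lemma~2.7]{DM}, and Lemma~\ref{lcross} below exhibits infinitely many
non-isomorphic $10$-dimensional modules over the algebras of that lemma. We show that
these cases are tame and confirm all the other cases. As a result the representation type
depends on the Coxeter type alone. The same change is needed in \cite[Theorem~2.1]{DM},
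which is quoted, for instance, in \cite{LiX} and \cite[Proposition~3.1]{Wa}.

The case $\bH=e$ of Theorem~\ref{tmain} goes back to \cite{FPN,BKM}, and the case
$\bH=\bW$ to \cite{GP}. The proof in \cite{DM} starts from the classification in
\cite{GP}. It then uses covering theory, Unger's list of minimal wild algebras, a long
reduction of block matrices, and a five-case analysis based on Koszul duality and
Kazhdan--Lusztig multiplicities. None of this is needed here, and the list of \cite{GP}
is recovered along the way.

From \cite{BKM,DM} we keep the passage to modules over a partial coinvariant algebra,
and the role of the Auslander algebra of $\CC[x]/(x^r)$. Two things make the rest short.
First, all wild cases but one are detected by an inequality between dimensions of graded
homomorphism spaces (Section~\ref{s2}). Second, the three tame series of algebras with
three simple modules all reduce, in a few lines, to Gelfand's problem
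(Section~\ref{s3}). Theorem~\ref{tmain} is deduced in Section~\ref{s4}. In
Section~\ref{s5} the same tools are applied to semi-simple $\mathfrak{g}$.

\section{Counting parameters}\label{s2}

Apart from enveloping, polynomial and free algebras, our algebras and their modules are
finite-dimensional over $\CC$. Maps are composed from right to left. An algebra $A$ is
\emph{wild} if there is an $A$-$\CC\langle x,y\rangle$-bimodule, free of finite rank on
the right, whose tensor functor preserves indecomposability and non-isomorphy. By
Drozd's theorem \cite{Dr2}, if $A$ is not wild then its indecomposable modules of each
dimension lie in finitely many one-parameter families. We call $A$ \emph{tame} if it is
neither wild nor of finite type. These properties are the same for $A$ and
$A^{\mathrm{op}}$. We take from the literature the types of the following classical
algebras.

\begin{enumerate}[(K1)]
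\item The local algebra $\CC[x,y]/(x^3,y^2)$ is wild \cite{Dr1}. No
finite-dimensional local quotient of $\CC[x,y]/(xy)$ is wild \cite{GePo}.
\item (Gelfand's problem \cite{NR,CB}.) For every $r$ the following algebra $\Gamma_r$
is not wild:
\[
\xymatrix{\bullet\ar@/^/[r]^a&\bullet\ar@/^/[l]^b\ar@/^/[r]^p&\bullet\ar@/^/[l]^q}
\qquad ab=qp,\quad (ab)^r=0.
\]
\item The Auslander algebra of $\CC[x]/(x^r)$ has finite type for $r\leq 3$ and is tame
for $r=4$, see \cite[Section~7]{DR}.
\end{enumerate}

Let $\rep_m(A)$ be the disjoint union of the varieties of $A$-module structures on
$\CC^0,\dots,\CC^m$. Modules $N_y$ of dimension at most $m$, indexed by the points of a
variety $Y$, form a \emph{family} if $\{(y,N):N\cong N_y\}$ is a constructible subset of
$Y\times\rep_m(A)$. The sets $\{y:N_y\cong N\}$ are the \emph{fibers} of the family. By
Chevalley's theorem, any construction made of kernels, cokernels, direct sums and tensor
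products with fixed bimodules takes families to families. All constructions below are of
this kind.

The next three lemmas are forms of the dimension count of Tits. Its use for separating
tame from wild algebras is well known, compare \cite{Pe,Ge}.

\begin{lemma}\label{lcount}
An algebra $A$ is wild if and only if there is a constant $c$ with the following
property: for each $t\geq 1$ some affine space $Y_t$ carries a family of $A$-modules of
dimension at most $ct$, all of whose fibers have codimension at least $t^2$.
\end{lemma}

\begin{proof}
If $A$ is wild, apply the tensor functor to the space $Y_t$ of pairs of $t\times t$
matrices. This space has dimension $2t^2$ and the fibers are $\mathrm{GL}_t$-orbits.

Suppose that the families exist and that $A$ is not wild. A module of dimension at most
$ct$ has at most $ct$ indecomposable summands. Hence some constructible
$\Sigma\subset\rep_{ct}(A)$ of dimension at most $ct$ meets all isomorphism classes.
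The set $\{(y,N)\in Y_t\times\Sigma:N\cong N_y\}$ maps onto $Y_t$, and its fibers over
$\Sigma$ have dimension at most $\dim Y_t-t^2$. So $t^2\leq ct$ for all $t$, which is
absurd.
\end{proof}

\begin{lemma}\label{lcompare}
Let $\Psi$ send $A$-modules to $B$-modules, respecting isomorphism and families, with
$\dim\Psi N\leq c\dim N$ for a constant $c$. Assume that $\Psi N$ and $\dim N$ determine
$N$ up to finitely many isomorphism classes. If $A$ is wild, so is $B$.
\end{lemma}

\begin{proof}
Apply $\Psi$ to the families of Lemma~\ref{lcount}. Each new fiber is a finite union of
old ones.
\end{proof}

In particular, $B$ is wild if a quotient of $B$, or a centralizer subalgebra $fBf$ with
$f^2=f$, is wild: use inflation or $Bf\otimes_{fBf}-$. These functors are fully
faithful, so the same holds for infinite type.

Now let $C$ be a $\mathbb{Z}$-graded algebra and $U$ a $C$-module. As usual, $\add U$
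consists of the summands of finite direct sums of copies of $U$. For graded $C$-modules
$P$ and $Q$ let $[P,Q]$ be the dimension of the space of homomorphisms $P\to Q$ of
degree zero, and put
\[
\delta(P,Q)=[P,Q]-[P,P]-[Q,Q].
\]

\begin{lemma}\label{ltest}
Let $P,Q\in\add U$ be non-zero graded modules with $\delta(P,Q)\geq 0$. Then $\End_C(U)$
has infinite type. It is wild if $\delta(P,Q)>0$, or if some graded $L\in\add U$
satisfies
\begin{equation}\label{etest}
[P,L]>[Q,L]+[L,Q].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t$ be the space of homomorphisms $f:P^t\to Q^t$ of degree zero, and consider the
family of $\End_C(U)$-modules $N_f=\coker\Hom_C(U,f)$. Two projective presentations of
one module which have the same terms are isomorphic, and $\Hom_C(U,-)$ is fully faithful
on $\add U$. So $N_f$ determines $f$ up to ungraded automorphisms of $P^t$ and $Q^t$.

View $f$ as a graded module over the algebra of triangular $2\times 2$ matrices over
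$C$. By \cite[Theorems~3.2 and~4.1]{GG}, a graded indecomposable module stays
indecomposable when the grading is forgotten, and its grading is unique up to
isomorphism and shift. Only finitely many shifts fit into the degrees of $P$ and $Q$.
Thus every fiber is a finite union of orbits of the group of graded automorphisms of the
pair $(P^t,Q^t)$. This group has dimension $t^2([P,P]+[Q,Q])$ and its scalars act
trivially. Hence the fibers have codimension greater than $t^2\delta(P,Q)$.

For $t=1$ this gives infinitely many modules of bounded dimension. If $\delta(P,Q)>0$,
Lemma~\ref{lcount} gives wildness. Finally, \eqref{etest} implies
$\delta(P^k,Q^k\oplus L)\geq k-[L,L]$, which is positive for large $k$.
\end{proof}

\section{Representation type of endomorphism algebras over $\CC[x]/(x^r)$}\label{s3}

Let $r\geq 2$, $R=\CC[x]/(x^r)$ and $M_i=\CC[x]/(x^i)$. For $X\subset\{1,\dots,r-1\}$
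put
\[
M_X=R\oplus\bigoplus_{i\in X}M_i,\qquad \tE_r^X=\End_R(M_X).
\]
In \cite{DM} this algebra is called $\mathtt{A}_r^{X'}$, where $X'=\{r+1-i:i\in X\}$.
Passing to a subset of $X$ gives a centralizer subalgebra.

An $\tE_r^X$-module amounts to $\CC[x]/(x^i)$-modules $N_i$ for $i\in X\cup\{r\}$,
together with $\CC[x]$-linear maps $N_i\rightleftarrows N_j$ for consecutive indices
$i<j$, both compositions being $x^{j-i}$. Indeed, $x$ and the natural inclusions and
projections between the $M_i$ generate $\tE_r^X$ and satisfy these relations, and the
relations leave at most $\min(i,j)=\dim\Hom_R(M_i,M_j)$ independent paths from any $i$
to any $j$. This section is devoted to the following result.

\begin{theorem}\label{taus}
\begin{enumerate}[(i)]
\item\label{a.1} $\tE_r^X$ has finite type if $r\leq 3$, or if $X$ is $\varnothing$,
$\{1\}$ or $\{r-1\}$.
\item\label{a.2} $\tE_r^X$ is tame if $r\geq 4$ and $X$ is $\{2\}$, $\{r-2\}$,
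$\{1,2\}$, $\{1,r-1\}$ or $\{r-2,r-1\}$, and also if $r=4$ and $X=\{1,2,3\}$.
\item\label{a.3} All remaining $\tE_r^X$ are wild.
\end{enumerate}
\end{theorem}

The proof takes five lemmas. The first one halves the work. It is a special case of the
stable equivalences of Morita type in \cite{LiuX,HX}, see also \cite{LiX}, combined with
\cite{Kr}. We give the direct argument.

\begin{lemma}\label{lsym}
The algebras $\tE_r^X$ and $\tE_r^{r-X}$, where $r-X=\{r-i:i\in X\}$, have the same
representation type.
\end{lemma}

\begin{proof}
Let $T$ be the kernel of the multiplication $R\otimes_\CC R\to R$. It is free as a right
module, and $T\otimes_RM$ is the kernel of $R\otimes_\CC M\to M$. So $T\otimes_RM_i$ is
the sum of $M_{r-i}$ and a free module. There are exact sequences of bimodules with free
middle terms
\[
0\to T\otimes_RT\to R\otimes_\CC T\to T\to 0,\qquad
0\to R\to R\otimes_\CC R\to T\to 0,
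\]
where the last surjection is multiplication by $x\otimes 1-1\otimes x$. The bimodule $R$
is indecomposable and not projective, so by Schanuel's lemma it is a summand of
$T\otimes_RT$.

Regard $\tE_r^X$-modules as linear functors $F$ from $\add M_X$ to vector spaces. The
formula $\Psi F=F(T\otimes_R-)$ defines exact functors in both directions between
$\tE_r^X$-modules and $\tE_r^{r-X}$-modules, and $F$ is a summand of $\Psi\Psi F$. Hence
$\Psi F$ leaves finitely many possibilities for $F$, and Lemma~\ref{lcompare} transfers
wildness. Also, each indecomposable $F$ is a summand of $\Psi F'$ for some
indecomposable $F'$, which transfers finite type.
\end{proof}

For $r\geq 4$ the description above says that an $\tE_r^{\{1,r-1\}}$-module is a diagram
\begin{equation}\label{ethree}
\xymatrix{N_r\ar@/^/[r]^a&N_{r-1}\ar@/^/[l]^b\ar@/^/[r]^u&N_1\ar@/^/[l]^v}
\qquad uv=uab=abv=0,\quad vu=(ab)^{r-2}.
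\end{equation}

\begin{lemma}\label{ltame}
For $r\geq 4$ the algebras $\tE_r^{\{r-2,r-1\}}$, $\tE_r^{\{1,2\}}$ and
$\tE_r^{\{1,r-1\}}$ are not wild.
\end{lemma}

\begin{proof}
The first algebra is a quotient of $\Gamma_r$, as observed in \cite{DM}. The second is
then covered by Lemma~\ref{lsym}.

Given a module $N$ as in \eqref{ethree}, keep $a$ and $b$, replace $N_1$ by
$\coker v\oplus\ker u$, and put
\[
p(z)=(\bar z,0),\qquad q(\bar z,z')=ab(z)+z'\qquad (z\in N_{r-1},\ z'\in\ker u).
\]
Since $abv=0$, this is a well-defined $\Gamma_r$-module $\Psi N$. We have
$\ker p=\im v$ and, since $uab=0$, also $\im q=\ker u$. Thus $\Psi N$ remembers $a$,
$b$, $\ker u$, $\im v$ and $f=vu=(ab)^{r-2}$.

These data and $\dim N$ determine $N$. To see this, choose a complement $I$ to $\im f$
in $\im v$ and lift it along $v$ to $N_1$. The lift meets $\im u$ trivially, and $v$
maps their sum onto $\im v$. So this sum has a complement $Z\subset\ker v$. Now
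$N_1\cong(N_{r-1}/\ker u)\oplus I\oplus Z$, where $u$ is the quotient map to the first
summand and $v(\bar z,z',z'')=f(z)+z'$. The claim follows from Lemma~\ref{lcompare} and
(K2).
\end{proof}

\begin{lemma}\label{lcross}
For $r\geq 4$ the algebra $\tE_r^{\{1,r-1\}}$ has infinite type.
\end{lemma}

\begin{proof}
Take $N_r=\langle f_0,f_1,f_2,f_3\rangle$, $N_{r-1}=\langle e_1,e_2,g_1,g_2\rangle$ and
$N_1=\langle k,l\rangle$. For $\tau\in\CC$ put
\begin{gather*}
af_0=e_1,\qquad be_i=f_i,\quad af_i=g_i\quad(i=1,2),\qquad bg_1=f_3,\quad bg_2=-f_3,\\
ue_1=k,\qquad vl=g_1+\tau g_2,
\end{gather*}
and let the maps vanish on the other basis vectors. Then $ab$ sends $e_i$ to $g_i$ and
$g_i$ to $0$. So $uv$, $uab$, $abv$, $vu$ and $(ab)^2$ all vanish, and \eqref{ethree}
holds. The plane $\im(ab)$ contains the four lines
\[
\im(aba)=\langle g_1\rangle,\quad ab(\ker u)=\langle g_2\rangle,\quad
\ker b=\langle g_1+g_2\rangle,\quad \im v=\langle g_1+\tau g_2\rangle.
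\]
Their cross-ratio is an isomorphism invariant of the module, and it determines $\tau$.
\end{proof}

Lemma~\ref{lcross} contradicts \cite[Lemma~2.7]{DM}. The proof given there claims a
bound for the dimensions of the indecomposable modules over a category
$\overline{\mathtt{A}}$. However, $\overline{\mathtt{A}}$ contains a quiver of type
$\widetilde{D}_6$ without relations, and the modules above come from this quiver.

\begin{lemma}\label{lwild1}
For $r\geq 4$ the algebra $\tE_r^{\{r-2\}}$ has infinite type. For $r\geq 5$ and
$j\in\{1,2\}$ the algebra $\tE_r^{\{j,r-2\}}$ is wild.
\end{lemma}

\begin{proof}
Let $\deg x=1$, and let $M(a,b)$ be the module $M_{b-a+1}$ placed in degrees
$a,\dots,b$. The number $[M(a,b),M(c,d)]$ is $1$ if $c\leq a\leq d\leq b$ and $0$
otherwise. Take
\[
P=M(0,r-1)\oplus M(1,r-2),\quad Q=M(-1,r-2)\oplus M(0,r-3),\quad L=M(2-j,1).
\]
For $r\geq 4$ we get $[P,Q]=4$ and $[P,P]=[Q,Q]=2$. For $r\geq 5$ we also get
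$[P,L]=j$, $[Q,L]=j-1$ and $[L,Q]=0$. Now apply Lemma~\ref{ltest}.
\end{proof}

\begin{lemma}\label{lwild2}
For $3\leq m\leq r-3$ the algebra $\tE_r^{\{m\}}$ is wild.
\end{lemma}

\begin{proof}
We use the familiar passage to a double cover. For a module $V$ over
$\CC[x,y]/(x^3,y^2)$ put $N_m=N_r=V$, and let both maps be $y$. This is an
$\tE_r^{\{m\}}$-module $\Psi V$, because $x^m$, $x^{r-m}$ and $y^2$ vanish on $V$. Let
$y$ act on $N_m\oplus N_r$ by the sum of the two maps. The resulting module depends only
on $\Psi V$. It is the direct sum of the diagonal and the antidiagonal, and the diagonal
is isomorphic to $V$. So $\Psi V$ leaves finitely many possibilities for $V$, and
Lemma~\ref{lcompare} and (K1) apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{taus}]
We use Lemma~\ref{lsym} throughout. The quiver of $\tE_r^{\{r-1\}}$ is an oriented
cycle, so this is a Nakayama algebra and has finite type. Together with (K3) this gives
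\eqref{a.1}. The algebras in \eqref{a.2} have infinite type by Lemmas~\ref{lcross}
and~\ref{lwild1}, and they are not wild by Lemma~\ref{ltame} and (K3).

For $r\leq 4$ no other $X$ exists. Let $r\geq 5$ and suppose that $\tE_r^X$ is not wild.
Lemma~\ref{lwild2} gives $X\subset\{1,2,r-2,r-1\}$. By Lemma~\ref{lwild1}, $X$ contains
none of $\{1,r-2\}$, $\{2,r-2\}$, $\{2,r-1\}$. Hence $X$ lies in $\{1,2\}$, $\{1,r-1\}$
or $\{r-2,r-1\}$, which proves \eqref{a.3}.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{s4}

We first collect the standard facts about $\HH$. Grade $S=S(\mathfrak{h})$ by
$\deg\mathfrak{h}=1$. For standard parabolic subgroups $\bK'\subset\bK\subset\bW$ let
$\Phi_\bK$ be the set of positive roots of $\bK$, let $\tC(\bK)=S/(S^{\bK}_+)$ be its
coinvariant algebra, and put $\tC(\bK,\bK')=\tC(\bK)^{\bK'}$. The latter is a graded
Frobenius algebra. Its dimension in degree $i$ is the number of shortest representatives
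for $\bK/\bK'$ of length $i$, and is non-zero exactly for
$0\leq i\leq|\Phi_\bK\setminus\Phi_{\bK'}|$, see \cite{Hi}. We abbreviate
\[
\tC=\tC(\bW,\bG),\qquad h_i=\dim\tC_i,\qquad d=|\Phi_\bW\setminus\Phi_\bG|.
\]

Let $P(\nu)$, $\nu\in\bW\cdot\lambda$, be the indecomposable projectives in the block
$\mathcal{O}_\lambda$ of the category $\mathcal{O}$. Let $P_\bH$ be the sum of those
$P(\nu)$ for which $\nu$ is lowest in its $\bH$-orbit. By
\cite[Theorems~3.3 and~5.9]{BG}, these are the indecomposable summands in
$\mathcal{O}_\lambda$ of the modules $F\otimes\Delta(\mu)$ with $\dim F<\infty$, and
$\HH$ is equivalent to the module category of $\tB=\End(P_\bH)$.

By \cite{So}, the antidominant projective $P(\nu_{\min})$ has endomorphism algebra
$\tC$, and the exact functor $\mathbb{V}=\Hom(P(\nu_{\min}),-)$ is fully faithful on
projectives. It sends Verma modules to the one-dimensional module. Moreover, the
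functors $\mathbb{V}$ turn translation from the regular block to a singular one into
restriction, and translation back into induction. Consequently
\[
\tB\cong\End_\tC(U),\qquad\text{where } U=\mathbb{V}P_\bH\text{ and }\tC\in\add U.
\]

We need only one more object of $\add U$. Translate $\Delta(\mu)$ to the regular block,
then to $\mathcal{O}_\lambda$, and apply $\mathbb{V}$. The result is
$\tC(\bW)\otimes_{\tC(\bW,\bH)}\CC=\tC(\bH)$. The algebra $\tC$ acts on it through
$(\bG\cap\bH)$-invariant elements, so averaging over $\bG\cap\bH$ is $\tC$-linear.
Therefore
\begin{equation}\label{esummand}
\tC(\bH,\bG\cap\bH)\in\add U.
\end{equation}

\begin{lemma}\label{lkey}
Suppose that $h_k\geq 2$ for some $k$. Then $\tB$ has infinite type. If $\tB$ is not
wild, then
\[
h_k=2,\qquad h_{k+1}\leq h_1,\qquad
|\Phi_\bW\setminus(\Phi_\bG\cup\Phi_\bH)|\leq 1.
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the free $\tC$-modules of rank one generated in degrees $k$ and $0$.
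Then $\delta(P,Q)=h_k-2$. For graded $L$ we have $[P,L]=\dim L_k$, $[Q,L]=\dim L_0$ and,
as $\tC$ is Frobenius with socle in degree $d$, $[L,Q]=\dim L_d$. By Lemma~\ref{ltest},
$\tB$ has infinite type, and if it is not wild then $h_k=2$ and
\begin{equation}\label{ekey}
\dim L_k\leq\dim L_0+\dim L_d\qquad\text{for all graded }L\in\add U.
\end{equation}
For the free module generated in degree $-1$ this reads $h_{k+1}\leq h_1$.

The module \eqref{esummand} occupies the degrees $0,\dots,d'$, where
$d'=|\Phi_\bH\setminus\Phi_\bG|$. Since $h_0=h_d=1$, we have $0<k<d$. If
$d'\leq d-2$, some shift of this module therefore lies in degrees $1,\dots,d-1$ and is
non-zero in degree $k$, against \eqref{ekey}. So $d-d'\leq 1$, which is the last claim.
\end{proof}

If $\bG=\bW$ then $\tB=\CC$, which is Theorem~\ref{tmain}\eqref{f.a}. From now on let
$\bG\neq\bW$. The next two lemmas recover the list of \cite[Theorem~7.2]{GP}.

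\begin{lemma}\label{llist}
If $\tB$ is not wild, then $(\bW,\bG)$ is of one of the types
\begin{enumerate}[(I)]
\item\label{c.1} $(A_n,A_{n-1})$, $(B_n,B_{n-1})$, $(G_2,A_1)$;
\item\label{c.2} $(A_2,e)$, $(B_2,e)$, $(G_2,e)$, $(B_3,A_2)$, $(D_n,D_{n-1})$ with
$n\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $h_i$ counts the elements of length $i$ that have no reduced word ending in a
letter from $\bG$. In particular, $h_1$ counts the simple reflections outside $\bG$. By
Lemma~\ref{lkey}, all $h_i$ are at most $2$.

Suppose that two simple reflections $s,s'$ lie outside $\bG$. Then $h_2$ counts $ss'$,
all $us$ with $u$ adjacent to $s$ in the Coxeter graph, and all $us'$ with $u$ adjacent
to $s'$. These are at least three elements unless the rank is two, in which case
$\bG=e$.

Otherwise a single simple reflection $s_1$ lies outside $\bG$. Then Lemma~\ref{lkey}
forbids two consecutive $h_i$ equal to $2$.

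Assume first that the Coxeter graph is a path with $s_1$ at an end. Besides \eqref{c.1}
this allows $(B_n,A_{n-1})$ with $n\geq 3$, and $(F_4,B_3)$. Here $\sum h_iz^i$ equals
$\prod_{i=1}^n(1+z^i)$ and $(1+z^4)(1+z+\dots+z^{11})$ respectively. So $h_3=h_4=2$ in
the first case if $n\geq 4$, and $h_4=h_5=2$ in the second. Only $(B_3,A_2)$ remains,
and there $h_3=2$.

In all other cases, walk along the graph from $s_1$ to the first vertex $s_m$,
$m\geq 1$, that has two unvisited neighbors $u,u'$. Put $w=s_m\cdots s_1$. Then $uw$ and
$u'w$ give $h_{m+1}=2$, so there is no third such neighbor, and $uu'w$ is the only
element counted by $h_{m+2}$. A neighbor $u''\neq s_m$ of $u$ would give a second
element $u''uw$, and a multiple edge between $s_m$ and $u$ would give $s_muw$. The same
applies to $u'$. Hence the graph consists of the path $s_1,\dots,s_m$ and two leaves
joined to $s_m$ by simple edges, and the type is $(D_{m+2},D_{m+1})$.
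\end{proof}

\begin{lemma}\label{lcoinv}
In case \eqref{c.1} we have $\tC\cong\CC[x]/(x^r)$ with $r=[\bW:\bG]$. In case
\eqref{c.2} the algebra $\tC$ is a quotient of $\CC[x,y]/(xy)$, and $h_k\geq 2$ for some
$k$.
\end{lemma}

\begin{proof}
The algebra $\tC$ is the image of $S^\bG$ and has dimension $[\bW:\bG]$. In case
\eqref{c.1}, $S^\bG$ is generated by one linear form and $\bW$-invariants: take power
sums in type $A$, even power sums in type $B$, and the quadratic invariant in type
$G_2$.

Consider case \eqref{c.2}. In rank two the quadratic invariant factors as $xy$, where
$x,y$ is a basis of $\mathfrak{h}$. For $(D_n,D_{n-1})$, in the usual coordinates,
$S^\bG$ is generated by $x=x_1$, $y=x_2\cdots x_n$ and the even power sums, and $xy$ is
$\bW$-invariant. For $(B_3,A_2)$ it is generated by the elementary symmetric polynomials
$\sigma_1,\sigma_2,\sigma_3$. The elements $\sigma_1^2-2\sigma_2$ and
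$\sigma_2^2-2\sigma_1\sigma_3$ are $\bW$-invariant, so $x=\sigma_1$ and
$y=\sigma_1^3-8\sigma_3$ generate $\tC$ and satisfy $xy=0$. The counts in the previous
proof give $h_k\geq 2$ for $k=1$, $n-1$ and $3$ respectively.
\end{proof}

It remains to determine the type of $\tB$ in the two cases of Lemma~\ref{llist}.

\medskip
{\bf Case \eqref{c.2}.} If $\bH=\bW$ then $\tB=\tC$, and this algebra is tame by
Lemmas~\ref{lkey} and~\ref{lcoinv} and (K1). This gives Theorem~\ref{tmain}\eqref{t.a}.

If $\bH\neq\bW$ then $\tB$ is wild by Lemma~\ref{lkey}, because at least two positive
roots lie outside $\Phi_\bG\cup\Phi_\bH$. Indeed, outside type $A$ the highest root and
the sum of the simple roots are distinct, and each involves every simple root. For
$(A_2,e)$ the set $\Phi_\bH$ contains at most one of the three positive roots. For
$(A_3,A_1\times A_1)$ it contains at most two of the four positive roots outside
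$\Phi_\bG$.

\medskip
{\bf Case \eqref{c.1}.} Number the simple reflections along the Coxeter graph so that
$s_1\notin\bG$. The orbit $\bW\cdot\lambda$ is a chain $\nu_1>\dots>\nu_r$ with
$\nu_{i+1}=t_i\cdot\nu_i$, where $(t_1,\dots,t_{r-1})$ is
\[
(s_1,\dots,s_n),\qquad (s_1,\dots,s_{n-1},s_n,s_{n-1},\dots,s_1),\qquad
(s_1,s_2,s_1,s_2,s_1)
\]
in types $A_n$, $B_n$, $G_2$ respectively. Simple reflections other than $t_{i-1}$ and
$t_i$ fix $\nu_i$. So for $i<r$ the weight $\nu_i$ is lowest in its $\bH$-orbit exactly
when $t_i\notin\bH$.

The $r$ modules $\mathbb{V}P(\nu_i)$ over $\CC[x]/(x^r)$ are indecomposable and pairwise
non-isomorphic, so their dimensions are $1,\dots,r$ in some order. By BGG reciprocity
$\Delta(\nu_1),\dots,\Delta(\nu_i)$ occur in a Verma flag of $P(\nu_i)$, whence
$\dim\mathbb{V}P(\nu_i)\geq i$. This forces $\mathbb{V}P(\nu_i)\cong M_i$, and thus
\[
\tB\cong\tE_r^X,\qquad X=\{i:t_i\notin\bH\}.
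\]
We now read off the answer from Theorem~\ref{taus}.

In type $A_n$ the set $X$ cuts $r=n+1$ into parts, and $\bH$ is the product of the
corresponding symmetric groups. The type is finite when the parts, in any order, are
$(r)$, $(r-1,1)$ or $(1,1,1)$. It is tame when $r\geq 4$ and they are $(r-2,2)$,
$(r-2,1,1)$ or $(1,1,1,1)$. These are the triples of type $A$ in \eqref{f.b},
\eqref{f.c}, \eqref{t.b} and \eqref{t.d}.

In type $B_n$, $n\geq 2$, we have $r=2n$ and $X=\{i,\,2n-i:s_i\notin\bH\}$. Among such
sets, $\varnothing$ gives finite type, as in \eqref{f.b}. The tame ones are $\{1,r-1\}$
and, for $n=2$, also $\{2\}$ and $\{1,2,3\}$. They give \eqref{t.c} and $(B_2,A_1,e)$.

In type $G_2$ we have $r=6$. If $\bH=\bW$ then $X=\varnothing$, as in \eqref{f.b}.
Otherwise $X$ contains $\{1,3,5\}$ or $\{2,4\}$, and $\tB$ is wild.
Theorem~\ref{tmain} is proved. \qed

\section{The semi-simple case}\label{s5}

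Everything in Section~\ref{s4} up to and including Lemma~\ref{lkey} holds for
semi-simple $\mathfrak{g}$. The algebras $\tB$ and $\tC$ are then tensor products over
the irreducible factors of $\bW$. A factor contained in $\bG$ contributes $\CC$ and can
be discarded. What is left is covered by Theorem~\ref{tmain} and by the following form
of \cite[Theorem~4.1]{DM}, which needs no correction.

\begin{theorem}\label{tss}
Suppose that $\bW$ has at least two irreducible factors, none of them contained in
$\bG$. Then $\HH$ is tame for the types $(A_1\times A_1,e,A_1\times A_1)$ and
$(A_1\times A_1,e,A_1)$, and is wild otherwise.
\end{theorem}

\begin{proof}
Each factor contributes at least $1$ to $h_1$, so $\tB$ has infinite type by
Lemma~\ref{lkey}. Suppose that it is not wild. Then there are exactly two factors, and
they contribute one element each, $x$ and $y$, to a basis of $\tC_1$. If the first
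factor had rank greater than one, then $x^2\neq 0$, since its only quadratic invariant
is non-degenerate. The algebra $\tC$ would then map onto $\CC[x,y]/(x^3,y^2)$, against
(K1). Hence $\bW$ is of type $A_1\times A_1$ and $\bG=e$, and Lemma~\ref{lkey} gives
$\bH\neq e$.

If $\bH=\bW$ then $\tB=\CC[x,y]/(x^2,y^2)$, in which $(x+y)(x-y)=0$, so (K1) applies.
If $\bH$ is of type $A_1$ then $\tB=\CC[x]/(x^2)\otimes\tE_2^{\{1\}}$, that is
\[
\xymatrix{1\ar@(ul,dl)[]_x\ar@/^/[rr]^u&&2\ar@/^/[ll]^v\ar@(ur,dr)[]^y}
\qquad x^2=y^2=uv=0,\quad yu=ux,\quad vy=xv.
\]
In the basis $e_1,e_2,x,\varepsilon y,u,v,ux,xv,vu,xvu$ the structure constants are
polynomials in $\varepsilon$. The limit algebra at $\varepsilon=0$ has the same quiver,
and its only non-zero paths of length two are $ux$, $xv$ and $vu$. It is therefore
special biserial, and so it is not wild \cite{WW}. By \cite{Ge}, an algebra with a
non-wild degeneration is not wild.
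\end{proof}

\end{document}
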